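\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Fr}{\mathcal{F}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\trace}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{A converse to the Lawson--Daniel correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

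\begin{document}

\begin{abstract}
We determine all isometric correspondences between constant mean curvature surfaces in real analytic Riemannian or Lorentzian $3$-manifolds, assuming neither ambient symmetry nor any relation between the shape operators. In the Riemannian case we prove that, outside a finite-dimensional family, two isometric constant mean curvature surfaces are locally congruent, Lawson cousins or Daniel sisters. In particular, a generic such surface in $\mathrm{Sol}_3$ is determined by its metric among all constant mean curvature surfaces of all homogeneous Riemannian $3$-manifolds. In either signature, non-trivial correspondences exist precisely in the locally naturally reductive spaces. This proves a conjecture of Castro, Manzano and Santiago on Lorentzian Lie groups of diagonalizable type. It also reveals one further correspondence, which links the Cahen--Wallach plane waves with the null warped anti-de Sitter spaces.
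\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A surface of constant mean curvature (\textsc{cmc} for short) in $\R^3$ can be locally deformed without changing its metric or its mean curvature. Lawson~\cite{Lawson} showed that it can also be transplanted isometrically into other space forms, and Palmer~\cite{Palmer} did the same for spacelike surfaces in Lorentzian space forms. Daniel~\cite{Daniel07} then discovered an isometric correspondence between \textsc{cmc} surfaces in the homogeneous spaces $\E(\kappa,\tau)$, which preserves $\kappa-4\tau^2$ and $H^2+\tau^2$. His correspondence underlies the conjugate Plateau constructions in those spaces, see~\cite{CMT}. One would like to have such a tool in $\mathrm{Sol}_3$, in the remaining metric Lie groups, or in any other $3$-manifold.

Castro, Manzano and Santiago~\cite[Thm.~5.2]{CMS} proved that no new correspondence arises between Riemannian unimodular metric Lie groups, provided that the traceless shape operators differ by a fixed rotation and the left-invariant Gauss maps are compatibly oriented. They built four analogues of Daniel's correspondence in Lorentzian groups of diagonalizable type, and conjectured that there are no others in those groups. Associate families defined by rotations had been studied before by Lawn and Ortega~\cite{LO} in $\E(\kappa,\tau)$ and in warped products. If the rotation is not assumed, the problem is delicate even inside a single space. Sa Earp~\cite{SaEarp} found isometric minimal surfaces in $\mathbb{H}^2\times\R$ that are not associate, and G\'alvez, Mart\'inez and Mira~\cite{GMM} asked for a classification of such pairs. Daniel~\cite{Daniel15} proved that a metric of non-constant curvature has at most six associate families of minimal immersions into $\mathbb{S}^2\times\R$ or $\mathbb{H}^2\times\R$; see also~\cite{DDV} for non-minimal surfaces of constant curvature.

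Our aim is to classify the correspondences without any of these restrictions. We take two real analytic $3$-manifolds $M$ and $\wt M$ and two constants $H$ and $\wt H$, and we only assume that a surface of mean curvature $H$ in $M$ is isometric to one of mean curvature $\wt H$ in $\wt M$. In the Riemannian case, Theorem~\ref{thm:main} reads as follows. \emph{Unless the first surface belongs to a certain finite-dimensional family, the two surfaces are locally congruent, or both ambient spaces have constant curvature and the surfaces are Lawson cousins, or both are locally $\E(\kappa,\tau)$-spaces and the surfaces are Daniel sisters.} Thus the rotation of the shape operator and the homogeneity of the ambient spaces are conclusions, and one generic pair of non-congruent surfaces is enough to force them. The theorem also covers spacelike and timelike surfaces in Lorentzian manifolds.

In Section~\ref{sec:reductive}, we describe the ambient spaces that appear in the answer. They are those whose curvature is parallel for a metric connection with constant skew torsion, that is, the locally naturally reductive $3$-manifolds. Their classification is known~\cite{TV,CM,EG}, and we recall it in the form we need. Besides the space forms and the spaces with a unit Killing field treated in~\cite{Daniel07,CMS}, it contains a family with a lightlike Killing field.

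Section~\ref{sec:sister} gives one construction of sister surfaces for all these spaces. We rotate the differential of the immersion and keep the pulled-back connection, as is done for associate families in~\cite{ET,LP}, and find that the torsion and the mean curvature rotate into each other. For the lightlike family, the resulting correspondence seems to be new.

Section~\ref{sec:converse} contains the converse. We first differentiate the two Gauss equations until the system closes, a strategy that goes back to the Bonnet problem and is used in~\cite{Daniel15,DDV}. This shows that either the surface is governed by ordinary differential equations or the traceless shape operators differ by a constant rotation. In the latter case, the pair of adapted frames follows a distribution on the product of the frame bundles. The brackets of this distribution allow us to move in one ambient space while standing still in the other, and this is the source of homogeneity.

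In Section~\ref{sec:applications}, we list the ambient spaces that admit a correspondence, obtain the rigidity of generic \textsc{cmc} surfaces in homogeneous spaces, and settle the conjecture in~\cite{CMS}. We also show that exceptional surfaces do occur. We bound their number of parameters in the spacelike case, but we do not classify them.

\section{Naturally reductive three-manifolds}\label{sec:reductive}

All our $3$-manifolds are connected and oriented, and carry a real analytic metric of signature $(+,+,+)$ or $(+,+,-)$. We set $\sigma=1$ or $\sigma=-1$ accordingly, and let $V$ be an oriented vector space of the same signature. The cross product is given by $\langle u\times v,w\rangle=\det(u,v,w)$. It satisfies $u\times(v\times w)=\sigma(\langle u,w\rangle v-\langle u,v\rangle w)$, and $w\mapsto w\times{}$ identifies $(V,\times)$ with $\mathfrak{so}(V)$.

The curvature $\overline R(X,Y)=[\overline\nabla_X,\overline\nabla_Y]-\overline\nabla_{[X,Y]}$ of the Levi-Civita connection of $M$ is encoded in the self-adjoint operator $\K=\frac12\mathrm{Scal}\cdot\id-\Ric$, namely
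\[\overline R(X,Y)Z=\sigma\,Z\times\K(X\times Y).\]
The plane orthogonal to a unit vector $N$ has sectional curvature $\langle\K N,N\rangle/\langle N,N\rangle$. For $\tau\in\R$, consider the metric connection
\[\nabla^\tau_XY=\overline\nabla_XY-\tau\,X\times Y.\]
Its torsion is $-2\tau\,X\times Y$. Since the cross product is parallel, its curvature is
\begin{equation}\label{eqn:Rtau}
R^\tau(X,Y)Z=\sigma\,Z\times A(X\times Y),\qquad\text{where }A=\K-\sigma\tau^2\,\id.
\end{equation}

\begin{definition}
We say that $M$ is a \emph{$\tau$-space} if $\nabla^\tau\K=0$.
\end{definition}

By the Ambrose--Singer theorem, the $\tau$-spaces are the locally naturally reductive $3$-manifolds, see~\cite{TV,EG}. Reversing the orientation changes the sign of $\tau$, and a manifold of constant curvature is a $\tau$-space for every $\tau$.

In a $\tau$-space, $A$ is represented at all points by the same operator $A_0$ of $V$. The positive orthonormal frames in which $A=A_0$ form a bundle $\mathcal P$ preserved by $\nabla^\tau$. Its soldering form $\theta$ takes values in $V$, its connection form $\omega$ takes values in the subalgebra $\mathfrak s=\{w\in V:[A_0,w\times{}]=0\}$, and
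\begin{equation}\label{eqn:structure}
\begin{aligned}
\df\theta(X,Y)+\omega(X)\times\theta(Y)-\omega(Y)\times\theta(X)&=-2\tau\,\theta(X)\times\theta(Y),\\
\df\omega(X,Y)+\omega(X)\times\omega(Y)&=-\sigma A_0(\theta(X)\times\theta(Y)).
\end{aligned}
\end{equation}
The coefficients are constant, so $(\theta,\omega)$ is locally the Maurer--Cartan form of a Lie group. By Cartan's theorem~\cite[Ch.~3]{Sharpe}, any $(V\times\mathfrak s)$-valued $1$-form satisfying~\eqref{eqn:structure} on some manifold is locally the pullback of $(\theta,\omega)$ by a map into $\mathcal P$. The image of one point can be prescribed and determines the map. In particular, a $\tau$-space is locally homogeneous and is locally determined by $(A_0,\tau)$.

\begin{proposition}\label{prop:tau-spaces}
If a $\tau$-space does not have constant curvature, then locally $A=\alpha\langle\cdot,\xi\rangle\xi$, where $\alpha\neq0$ is constant and $\xi$ is a unit or lightlike vector field with $\overline\nabla_X\xi=\tau X\times\xi$.
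\end{proposition}

\begin{proof}
Since $A$ is parallel, it commutes with $R^\tau$, so the image of $A_0$ lies in $\mathfrak s$ by~\eqref{eqn:Rtau}. The traceless self-adjoint operators form an irreducible $5$-dimensional $\mathfrak{so}(V)$-module. A subalgebra of dimension at least $2$ is either $\mathfrak{so}(V)$ or a Borel subalgebra, and neither annihilates a non-zero element of that module. As $A_0$ is not scalar, we get $\dim\mathfrak s\leq1$, whence $A$ has rank one. We normalize $\xi$ by $\langle\xi,\xi\rangle=\pm1$, or by $\alpha=\pm1$ if it is lightlike. Then $\xi$ is unique up to sign, so $\nabla^\tau\xi=0$.
\end{proof}

If $\xi$ is a unit field, we obtain $\E(\kappa,\tau)$ and its Lorentzian analogues, for which we keep the notation of~\cite{CMS}. The complete list is the following.
\[\begin{array}{cccc}
\text{signature}&\langle\xi,\xi\rangle&\text{model}&\alpha\\\hline
(+,+,+)&1&\E(\kappa,\tau)&\kappa-4\tau^2\\
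(+,+,-)&-1&\mathbb L(\kappa,\tau)&-(\kappa+4\tau^2)\\
(+,+,-)&1&\widehat{\mathbb L}(\kappa,\tau)&\kappa+4\tau^2\\
(+,+,-)&0&\mathbb N(\alpha,\tau)&\pm1
\end{array}\]

\begin{example}[The lightlike family]\label{ex:null}
The space $\mathbb N(\alpha,0)$ is the Cahen--Wallach plane wave $\df x^2+2\,\df y\,\df z+\alpha x^2\df y^2$. Here $\xi=\partial_z$ is parallel and $\Ric=-\alpha\,\df y^2$, so that $A=\alpha\langle\cdot,\xi\rangle\xi$.

For $\tau\neq0$, fix a lightlike vector $\xi\in V$ and let $\mathbb N(\alpha,\tau)$ be the unimodular metric Lie group with bracket $[X,Y]=L(X\times Y)$, where
\[L=2\tau\,\id+\tfrac{\alpha}{2\tau}\langle\cdot,\xi\rangle\xi.\]
On left-invariant fields, $\overline\nabla_XY=(\frac12\trace(L)X-LX)\times Y$, and therefore $\nabla^\tau_XY=-\frac{\alpha}{2\tau}\langle X,\xi\rangle\,\xi\times Y$. It follows that $\nabla^\tau\xi=0$ and $R^\tau(X,Y)Z=\alpha\langle X\times Y,\xi\rangle\,\xi\times Z$, as required. The group is $\wt{\mathrm{SL}}_2(\R)$, and these metrics are known as null warped anti-de Sitter spaces. Neither their Milnor operator $L$ nor their Ricci operator is diagonalizable.
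\end{example}

\section{The sister correspondence}\label{sec:sister}

Let $\phi:\Sigma\to M$ be a smooth immersion of a connected surface with non-degenerate induced metric and unit normal $N$. We write $\epsilon=\langle N,N\rangle$, $SX=-\overline\nabla_XN$ and $JX=N\times X$. Then $J^2=-\delta\,\id$ with $\delta=\sigma\epsilon$. The surface is \emph{spacelike} if $\delta=1$, which includes all surfaces in Riemannian manifolds, and \emph{timelike} if $\delta=-1$. We call $\phi$ an \emph{$H$-surface} if $\frac12\trace(S)$ equals the constant $H$, and then we set $S^\circ=S-H\,\id$. (Our $H$ differs from that of~\cite{CMS} by the factor $\epsilon$.)

By a \emph{rotation} we mean an operator $R=c\,\id+sJ$ with constant coefficients such that $c^2+\delta s^2=1$. It is parallel and isometric, and $\det R=1$. Since $J$ is skew-adjoint and anticommutes with $S^\circ$, the operator $RS^\circ$ is traceless and self-adjoint. If $M$ is as in Proposition~\ref{prop:tau-spaces}, we also let $T=\xi^\top$ and $\nu=\langle\xi,N\rangle$.

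\begin{theorem}\label{thm:sister}
Let $\phi:\Sigma\to M$ be an $H$-surface in a $\tau$-space of non-constant curvature. Given a rotation $R$, define $\wt H,\wt\tau\in\R$ by
\begin{equation}\label{eqn:rotation}
\wt H\,\id-\wt\tau J=R\,(H\,\id-\tau J),
\end{equation}
and let $\wt M$ be a $\wt\tau$-space with the same operator $A_0$. Around each point of $\Sigma$ there is an $\wt H$-surface $\wt\phi$ in $\wt M$, unique up to local isometries, which induces the same metric and the same $J$ as $\phi$ and satisfies
\begin{equation}\label{eqn:sister}
\wt S^\circ=RS^\circ,\qquad\wt T=RT,\qquad\wt\nu=\nu.
\end{equation}
\end{theorem}

\begin{proof}
Put $C=S-\tau J$. On the bundle $E=\phi^*TM=T\Sigma\oplus\R N$ we have
\begin{equation}\label{eqn:weingarten}
\nabla^\tau_XY=\nabla_XY+\epsilon\langle CX,Y\rangle N,\qquad\nabla^\tau_XN=-CX.
\end{equation}
Consider the $E$-valued $1$-form $\vartheta(X)=R^{-1}X$. As $\det R=1$, it satisfies $\vartheta(X)\times\vartheta(Y)=X\times Y=\epsilon\langle JX,Y\rangle N$. By~\eqref{eqn:rotation}, the skew-adjoint part of $RC$ is $-\wt\tau J$. Hence
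\begin{align*}
\nabla^\tau_X\vartheta(Y)-\nabla^\tau_Y\vartheta(X)-\vartheta([X,Y])&=\epsilon\bigl(\langle RCX,Y\rangle-\langle RCY,X\rangle\bigr)N\\
&=-2\wt\tau\,\vartheta(X)\times\vartheta(Y).
\end{align*}
Take a local positive orthonormal frame of $E$ in which $A=A_0$. The last identity and~\eqref{eqn:Rtau} say that $\vartheta$ and the connection form of $E$ satisfy~\eqref{eqn:structure} with $\wt\tau$ in place of $\tau$. Cartan's theorem yields a map $\wt\phi$ into $\wt M$ and an orientation-preserving isometry $\Phi:E\to\wt\phi^*T\wt M$ that carries $\nabla^\tau$ to $\nabla^{\wt\tau}$, $\xi$ to $\wt\xi$, and $\vartheta$ to $\df\wt\phi$.

Thus $\wt\phi$ is an isometric immersion, and its normal $\wt N=\Phi N$ induces $J$. Moreover,
\begin{equation}\label{eqn:Phi}
\Phi(X+aN)=\df\wt\phi(RX)+a\wt N.
\end{equation}
Applying $\Phi$ to $\nabla^\tau_XN=-CX$ and to $\xi=T+\epsilon\nu N$, we get $\wt S-\wt\tau J=RC$, $\wt T=RT$ and $\wt\nu=\nu$. This gives~\eqref{eqn:sister} and shows that $\wt\phi$ is an $\wt H$-surface.

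Conversely, for any $\wt\phi$ as in the statement, the map~\eqref{eqn:Phi} sends $\xi$ to $\wt\xi$, and it is parallel by~\eqref{eqn:weingarten}. Uniqueness then follows from the uniqueness in Cartan's theorem.
\end{proof}

We call $\phi$ and $\wt\phi$ \emph{sisters}. If $\xi$ is a unit field, we recover the correspondences of~\cite[Thm.~5.2]{Daniel07} and~\cite[Cor.~4.5]{CMS}. (The latter uses only rotations with $c>0$ in the timelike case, but $R=-\id$ just produces a congruent surface.) If $\xi$ is lightlike, taking $R=-J$ shows for instance that spacelike $H$-surfaces in the plane wave $\mathbb N(\alpha,0)$ are sisters of maximal surfaces in $\mathbb N(\alpha,H)$.

If $M$ and $\wt M$ have the same signature and constant curvatures $\kappa$ and $\wt\kappa$ with $\kappa+\epsilon H^2=\wt\kappa+\epsilon\wt H^2$, then $\wt S=\wt H\,\id+RS^\circ$ satisfies the Gauss and Codazzi equations of $\wt M$ for every rotation $R$. This is the Lawson correspondence, and we call the resulting surfaces \emph{cousins}.

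\section{The converse theorem}\label{sec:converse}

Let $\phi:\Sigma\to M$ be an $H$-surface and $\wt\phi:\Sigma\to\wt M$ an $\wt H$-surface with the same induced metric. The signatures of $M$ and $\wt M$ may differ. After reversing the orientation of $\wt M$ if necessary, both surfaces induce the same $J$.

\begin{definition}
The pair $(\phi,\wt\phi)$ is \emph{standard} at a point if, in a neighborhood of it, one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $\wt\phi=\Psi\circ\phi$ for an isometry $\Psi$ between open subsets of $M$ and $\wt M$;
\item $M$ and $\wt M$ have constant curvature, and $\phi$ and $\wt\phi$ are cousins;
\item $M$ and $\wt M$ are as in Theorem~\ref{thm:sister}, and $\phi$ and $\wt\phi$ are sisters.
\end{enumerate}
\end{definition}

Locally, $H$-surfaces depend on two functions of one variable. To speak of almost all of them, we say that an analytic family $\{\phi_t\}$ of $H$-surfaces, with $t$ in an open subset of some $\R^m$, is \emph{full} if the map sending $(x,t)$ to the $14$-jet of $\phi_t$ at $x$ is a submersion into the manifold of $14$-jets of unparametrized $H$-surfaces.

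\begin{theorem}\label{thm:main}
Fix $3$-manifolds $M$ and $\wt M$, constants $H,\wt H\in\R$, and a causal type $\delta$. There is a class of $H$-surfaces of this type in $M$, called \emph{exceptional}, with the following properties.
\begin{enumerate}[label=\emph{(\alph*)}]
\item If $\phi$ is not exceptional, neither is any open piece of it. For any $\wt H$-surface $\wt\phi$ in $\wt M$ with the same metric as $\phi$, the pair $(\phi,\wt\phi)$ is standard on a dense open subset of $\Sigma$. It is standard everywhere if both immersions are analytic, which is automatic in the spacelike case.
\item Exceptional spacelike surfaces depend on at most $18$ parameters. That is, there are countably many analytic maps $f_i$ from open subsets of $\R^2\times\R^{18}$ to $M$ such that every exceptional surface has an open piece parametrized by some $f_i(\cdot,t)$.
\item For either causal type, almost every member of a full family is non-exceptional, and every open subset of $M$ contains full families.
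\end{enumerate}
\end{theorem}

The proof occupies the remainder of this section. Symbols with a tilde refer to $\wt\phi$ or $\wt M$.

\subsection{Exceptional surfaces}
Let $P$ be an oriented plane with the signature of $\Sigma$, and write $V=P\oplus\R n$ with $\langle n,n\rangle=\epsilon$ and $J=n\times{}$ on $P$. Let $\Fr M$ be the bundle of orientation-preserving isometries $u:V\to T_xM$, on which we read tensors as functions. For $v,w\in V$, let $B(v)$ be the standard horizontal field of $\overline\nabla$, and let $W(w)$ be the vertical field generated by $w\times{}$. Then
\begin{equation}\label{eqn:brackets}
\begin{aligned}
[W(w),B(v)]&=B(w\times v),&B(v)\K&=\overline\nabla_v\K,\\
[W(w),W(v)]&=W(w\times v),&W(w)\K&=[\K,w\times{}].
\end{aligned}
\end{equation}
The standard horizontal fields of $\nabla^\tau$ are $B^\tau(v)=B(v)+\tau W(v)$.

Define $\Fr\Sigma$ likewise, with standard horizontal fields $D(X)$ for $X\in P$. Completing a tangent frame with $N$ gives a map $u:\Fr\Sigma\to\Fr M$. Along $D(X)$, this frame turns with the angular velocity $w\in P$ determined by $w\times n=-SX$, so that
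\begin{equation}\label{eqn:du}
\df u(D(X))=B(X)+W(J^{-1}SX).
\end{equation}
Choose null vectors $e_\pm\in P\otimes\mathbb C$ with $\langle e_+,e_-\rangle=1$, conjugate to each other if $\delta=1$ and real if $\delta=-1$. Put $D_\pm=D(e_\pm)$, and define functions on $\Fr\Sigma$ by
\[S^\circ e_+=p\,e_-,\qquad S^\circ e_-=q\,e_+,\qquad p_j=D_+^jp,\qquad q_j=D_-^jq.\]
Each pair $(p_j,q_j)$ takes values in a real $2$-dimensional space $\mathcal S$, namely $\{(\zeta,\bar\zeta):\zeta\in\mathbb C\}$ if $\delta=1$ and $\R^2$ if $\delta=-1$. Since $H$ is constant, the Gauss and Codazzi equations read
\begin{equation}\label{eqn:GC}
K=k(u)+\epsilon(H^2-pq),\qquad D_-p=r_+(u),\qquad D_+q=r_-(u).
\end{equation}
Here $K$ is the curvature of $\Sigma$, $k=\epsilon\langle\K n,n\rangle$, and $r_\pm$ are components of $\overline R$. By the Ricci identity, $[D_+,D_-]p$ and $[D_+,D_-]q$ are constant multiples of $Kp$ and $Kq$. Together with~\eqref{eqn:du} and~\eqref{eqn:GC}, this shows that $D_-p_1$ and $D_+q_1$ are analytic functions of $(u,p,q)$.

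\begin{definition}
A \emph{finite system} consists of an analytic manifold $Z$ with $\dim Z\leq18$, an analytic map $\pi:Z\to\Fr M$, and an analytic vector field $\Xi$ on $Z$, which is complex if $\delta=1$. An $H$-surface \emph{solves} the system if, on some non-empty open subset of $\Fr\Sigma$, there is a smooth map $z$ into $Z$ such that $\pi\circ z=u$ and either $\df z(D_+)\equiv\Xi\circ z$ or $\df z(D_-)\equiv\Xi\circ z$.
\end{definition}

In the course of the proof we will meet countably many finite systems. They depend only on $M$, $\wt M$, $H$, $\wt H$ and $\delta$, and we include those for both orientations of $\wt M$. A surface is declared \emph{exceptional} if it solves one of them. The first assertion of (a) is then clear, and the next lemma gives (b) and (c).

\begin{lemma}\label{lem:small}
The solutions of countably many finite systems satisfy items \emph{(b)} and \emph{(c)} of Theorem~\ref{thm:main}.
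\end{lemma}

\begin{proof}
Let $\{e_1,e_2\}$ be an orthonormal basis of $P$. If $\delta=1$, taking real and imaginary parts gives real analytic fields $\Xi_1,\Xi_2$ with $\df z(D(e_i))=\Xi_i\circ z$. The integral curves of $D(ae_1+be_2)$ project to geodesics of $\Sigma$. Hence, in normal coordinates $(a,b)$, a piece of the surface is the projection to $M$ of $\pi(\exp(a\Xi_1+b\Xi_2)z_0)$ for some $z_0\in Z$. This proves (b).

Next we describe the jets. In the normal coordinates of $M$ given by a frame $u_0$, write a surface adapted to $u_0$ as a graph $x_3=f(x_1,x_2)$ with $f(0)=0$ and $\df f(0)=0$. The equation of $H$-surfaces is analytic and quasilinear. At the origin its principal part is a multiple of $\partial_+\partial_-f$, where $\partial_\pm$ is the derivative along $e_\pm$, so the line $x_2=0$ is non-characteristic. The Cauchy--Kovalevskaya theorem solves the equation with polynomial data, with the numbers $\partial_1^jf(0)$ and $\partial_1^{j-1}\partial_2f(0)$, $2\leq j\leq14$, as free analytic parameters.

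Modulo terms of lower order, the derivatives of order $j$ that contain $\partial_+\partial_-$ vanish at the origin, while $p_{j-2}=\epsilon\,\partial_+^jf$ and $q_{j-2}=\epsilon\,\partial_-^jf$. The parameters are therefore related to $(p_0,q_0,\dots,p_{12},q_{12})$ by a triangular diffeomorphism. Thus $14$-jets with an adapted frame form the manifold $\mathcal J=\Fr M\times\mathcal S^{13}$. Letting $u_0$ vary too, and shrinking the domains, we obtain full families in any open subset of $M$.

Suppose that a surface solves a finite system, say for $D_+$. By~\eqref{eqn:du}, $p$ is a component of $\df\pi(\Xi)$, so it is an analytic function of $z$, and so are all the $p_j=\Xi^jp$. Then $(u,p_0,\dots,p_{12})$ lies in an analytic image of $Z$ inside a manifold of dimension at least $19$. The same argument applies to $D_-$ and the $q_j$. Consequently, there is a null set $\mathcal N\subset\mathcal J$ that contains the jets of every exceptional surface along some open subset of $\Fr\Sigma$. In a full family the preimage of $\mathcal N$ is null. By Fubini's theorem, its slice over $t$ has empty interior for almost every $t$, which proves (c).
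\end{proof}

From now on $\phi$ is non-exceptional. Any alternative that makes $\phi$ solve a finite system is discarded, and that system is added to our list.

\subsection{The phase angle is constant}
Subtracting the Gauss equations of $\phi$ and $\wt\phi$ gives
\begin{equation}\label{eqn:order0}
\epsilon\,pq-\wt\epsilon\,\wt p\,\wt q=F(u,\wt u),\qquad\text{where }F=k+\epsilon H^2-\wt k-\wt\epsilon\wt H^2.
\end{equation}

\begin{proposition}\label{prop:phase}
We have $\wt\epsilon=\epsilon$ and $F(u,\wt u)\equiv0$. Moreover, each point of a dense open subset of $\Sigma$ has a neighborhood in which $\wt S^\circ=RS^\circ$ for some rotation $R$.
\end{proposition}

\begin{proof}
Consider the map $y=(u,\wt u,p,q,\wt p,\wt q)$ into the $16$-dimensional manifold $Y=\Fr M\times\Fr\wt M\times\mathcal S^2$. By~\eqref{eqn:du} and~\eqref{eqn:GC}, all components of $D_+y$ except $p_1$ and $\wt p_1$ are analytic functions of $y$. The same holds for $D_-y$, except for $q_1$ and $\wt q_1$. Applying $D_\pm$ to~\eqref{eqn:order0}, we get
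\begin{equation}\label{eqn:order1}
\epsilon\,q\,p_1-\wt\epsilon\,\wt q\,\wt p_1=a_+,\qquad\epsilon\,p\,q_1-\wt\epsilon\,\wt p\,\wt q_1=a_-,
\end{equation}
where $a_+=D_+F-\epsilon p\,r_-+\wt\epsilon\,\wt p\,\wt r_-$ depends only on $(u,\wt u,p,\wt p)$, and likewise $a_-$ depends only on $(u,\wt u,q,\wt q)$. In particular $D_-a_+$ is a function of $y$, as are $D_-p_1$ and $D_-\wt p_1$. Applying $D_-$ to the first equation in~\eqref{eqn:order1} therefore yields
\begin{equation}\label{eqn:order2}
\epsilon\,p_1q_1-\wt\epsilon\,\wt p_1\wt q_1=a_0
\end{equation}
for an analytic function $a_0$ of $y$.

If $p$ or $q$ vanishes on an open set, then~\eqref{eqn:du} is a finite system on $\Fr M$. So $pq\neq0$ on a dense open set. If $\wt p$ vanishes on an open part of it, then $\wt p_1=0$ and $p_1=\epsilon a_+/q$, so $D_+y$ is a function of $y$ and we have a finite system on an open subset of $Y$. The case of $\wt q$ is symmetric. We can thus work in a dense open set where $p\,q\,\wt p\,\wt q\neq0$.

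There, \eqref{eqn:order1} expresses $\wt p_1$ and $\wt q_1$ in terms of $z=(y,p_1,q_1)$, which takes values in the $18$-dimensional manifold $Y\times\mathcal S$. All components of $D_+z$ except $p_2$ are then analytic functions of $z$. Hence any relation giving $p_2$ as an analytic function of $z$ on an open set is a finite system, and similarly for $q_2$.

Multiply~\eqref{eqn:order2} by $\wt\epsilon\,\wt p\,\wt q$ and substitute~\eqref{eqn:order0} and~\eqref{eqn:order1}. The terms $pq\,p_1q_1$ cancel, leaving
\begin{equation}\label{eqn:quadric}
F\,p_1q_1-a_-q\,p_1-a_+p\,q_1+\epsilon\,(a_+a_-+\wt\epsilon\,a_0\,\wt p\,\wt q)=0.
\end{equation}
Applying $D_+$ shows that $(Fq_1-a_-q)\,p_2$ is an analytic function of $z$. As $\phi$ is not exceptional, $Fq_1-a_-q\equiv0$. Applying $D_-$ gives $Fp_1-a_+p\equiv0$ in the same way. If $F\neq0$ at some point, then $p_1=a_+p/F$ is a function of $y$ nearby, so $p_2$ is a function of $z$, which is excluded again. We conclude that $F\equiv0$, and hence $a_\pm\equiv0$.

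Equations~\eqref{eqn:order0} and~\eqref{eqn:order1} now say that
\[\varrho:=\frac{\wt p}{p}=\epsilon\wt\epsilon\,\frac{q}{\wt q},\qquad\frac{\wt p_1}{\wt p}=\frac{p_1}{p},\qquad\frac{\wt q_1}{\wt q}=\frac{q_1}{q}.\]
Thus $D_+\varrho=D_-\varrho=0$. Since $\varrho$ does not depend on the tangent frame, it is locally constant on $\Sigma$. If $\delta=1$, then $\epsilon\wt\epsilon=|\varrho|^2>0$, and if $\delta=-1$, then $\epsilon=\wt\epsilon=1$. Finally, the operator given by $Re_-=\varrho\,e_-$ and $Re_+=\varrho^{-1}e_+$ is a rotation with $\wt S^\circ=RS^\circ$.
\end{proof}

\subsection{Propagation of the Gauss equation}
We now know that $M$ and $\wt M$ have the same model space $V$. Restrict to an open set where $\wt S^\circ=RS^\circ$ with $R=c\,\id+sJ$. We extend $R$ to $V$ by $Rn=n$ and replace $\wt u$ by $\hat u=\wt uR$. This does not change $F$. By~\eqref{eqn:du},
\[\df\hat u(D(X))=\wt B(R^{-1}X)+\wt W\bigl(\wt HJ^{-1}R^{-1}X+J^{-1}S^\circ X\bigr).\]
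On the $13$-dimensional manifold $\Fr M\times\Fr\wt M\times\SO(P)$, define for $v\in V$ the fields
\begin{align*}
\Delta(v)&=W(v)+\wt W(v),\\
\mathcal X(v)&=B(v)+c\wt B(v)-s\wt H\,\wt W(v),\\
\mathcal Y(v)&=s\wt B(v)+\delta H\,W(v)+\delta c\wt H\,\wt W(v),
\end{align*}
and let $\Lambda(X)=\mathcal X(X)-\mathcal Y(JX)$ for $X\in P$. Since $R^{-1}=c\,\id-sJ$ and $J^{-1}=-\delta J$, the map $z=(u,\hat u,R)$ satisfies
\begin{equation}\label{eqn:dz}
\df z(D(X))=\Lambda(X)+\Delta(J^{-1}S^\circ X).
\end{equation}
It sends the vertical direction of $\Fr\Sigma$ to that of $\Delta(n)$. Let $\I$ be the real vector space spanned by $F$ and its iterated derivatives along $\Lambda(e_1)$, $\Lambda(e_2)$, $\Delta(e_1)$, $\Delta(e_2)$ and $\Delta(n)$.

\begin{lemma}\label{lem:propagation}
All functions in $\I$ vanish along $z$.
\end{lemma}

\begin{proof}
We argue by induction, starting with $F$. Let $f$ be one of the countably many iterated derivatives, and suppose that $f\circ z\equiv0$. Then $\Delta(n)f$ vanishes along $z$, and~\eqref{eqn:dz} gives
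\[\Lambda(e_+)f+p\,\Delta(J^{-1}e_-)f=0.\]
If the coefficient of $p$ is non-zero at some point, then $p$ is an analytic function of $z$ nearby, and~\eqref{eqn:dz} for $X=e_+$ is a finite system. Hence both $\Lambda(e_+)f$ and $\Delta(J^{-1}e_-)f$ vanish along $z$. Exchanging $e_+$ and $e_-$ completes the induction step.
\end{proof}

We now fix $R$ and regard $\I$ as a space of functions on $\Fr M\times\Fr\wt M$.

\begin{lemma}\label{lem:algebra}
The fields $\Delta(v)$, $\mathcal X(v)$ and $\mathcal Y(v)$ preserve $\I$ for all $v\in V$. Moreover, $\I$ contains all entries of the operator
\[Q=\K(u)-\wt\K(\hat u)+\epsilon(H^2-\wt H^2)\,\id.\]
\end{lemma}

\begin{proof}
The vector fields that preserve $\I$ form a Lie algebra, which contains all $\Delta(w)$. By~\eqref{eqn:brackets}, $[\Delta(w),\mathcal X(v)]=\mathcal X(w\times v)$ and $[\Delta(w),\mathcal Y(v)]=\mathcal Y(w\times v)$. Therefore the pairs $(v,v')$ such that $\mathcal X(v)+\mathcal Y(v')$ preserves $\I$ form an $\mathfrak{so}(V)$-submodule of $V\oplus V$. Since $V$ is absolutely irreducible, every proper submodule has the form $\{(av,bv):v\in V\}$. Ours contains $(e_1,-Je_1)$, whose components are linearly independent, so it is the whole of $V\oplus V$.

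Similarly, $\Delta(w)Q=[Q,w\times{}]$, so the symmetric tensors $t$ with $\langle Q,t\rangle\in\I$ form a submodule of $\mathrm{Sym}^2V$. It contains $n\otimes n$, because $F=\epsilon\langle Qn,n\rangle$. The module $\mathrm{Sym}^2V$ is the sum of irreducible modules of dimensions $1$ and $5$, and $n\otimes n$ has a non-zero component in each. Thus the submodule is all of $\mathrm{Sym}^2V$.
\end{proof}

\subsection{Recovering the ambient spaces}
By Lemmas~\ref{lem:propagation} and~\ref{lem:algebra}, $Q$ and all its iterated derivatives along $\Delta$, $\mathcal X$ and $\mathcal Y$ vanish at each point $(u,\hat u)$ of the lifted surface. We distinguish three cases.

\smallskip\noindent\textbf{Case A:} $s\neq0$. Define
\[\wt\tau=\frac{\delta(c\wt H-H)}{s},\qquad\tau=s\wt H+c\wt\tau.\]
These identities are the two components of $H\,\id-\tau J=R^{-1}(\wt H\,\id-\wt\tau J)$, so~\eqref{eqn:rotation} holds. We compute
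\[\mathcal Y(v)-\delta H\Delta(v)=s\,\wt B^{\wt\tau}(v),\qquad\mathcal X(v)-c\,\wt B^{\wt\tau}(v)+\tau\Delta(v)=B^\tau(v).\]
Hence $B^\tau(v)$ and $\wt B^{\wt\tau}(v)$ preserve $\I$, and each of them acts on only one factor. Applying them to $Q$ gives
\[B^\tau(v_1)\cdots B^\tau(v_j)\,\K=0\quad\text{at }u,\qquad\text{for all }j\geq1.\]
So $\nabla^\tau\K$ vanishes to infinite order at a point, and $M$ is a $\tau$-space by analyticity. Likewise, $\wt M$ is a $\wt\tau$-space.

Taking determinants in~\eqref{eqn:rotation} gives $H^2+\delta\tau^2=\wt H^2+\delta\wt\tau^2$. As $\sigma=\epsilon\delta$, the equation $Q=0$ becomes $A(u)=\wt A(\hat u)$. If this operator is scalar, both spaces have constant curvature, $Q=0$ is the relation $\kappa+\epsilon H^2=\wt\kappa+\epsilon\wt H^2$, and the surfaces are cousins. Otherwise, Proposition~\ref{prop:tau-spaces} gives $\hat u^{-1}\wt\xi=u^{-1}\xi$ for a suitable sign of $\wt\xi$. This means that $\wt u^{-1}\wt\xi=Ru^{-1}\xi$, that is, $\wt T=RT$ and $\wt\nu=\nu$. The surfaces are sisters.

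\smallskip\noindent\textbf{Case B:} $s=0$ and $H\neq c\wt H$. Since $\mathcal Y(v)-\delta c\wt H\Delta(v)=\delta(H-c\wt H)W(v)$, the fields $W(v)$ and $\wt W(v)$ preserve $\I$ separately. The entries of $W(v)Q=[\K,v\times{}]$ thus belong to $\I$, and $\mathcal X$ acts on them as $B$ does. It follows that the traceless part of $\K$ vanishes to infinite order at a point, and hence everywhere. By Schur's lemma $M$ has constant curvature, and the same argument applies to $\wt M$. Again $Q=0$ shows that the surfaces are cousins.

\smallskip\noindent\textbf{Case C:} $s=0$ and $H=c\wt H$. Now $c=\pm1$, $Q=\K-\wt\K$ and $\mathcal X(v)=B(v)+c\wt B(v)$. Therefore
\[B(v_1)\cdots B(v_j)\,\K(u)=c^j\,\wt B(v_1)\cdots\wt B(v_j)\,\wt\K(\hat u),\qquad\text{for all }j\geq0.\]
Fix a point of the lifted surface. The linear isometry $c\,\hat uu^{-1}$ carries the curvature tensor of $M$ and all its covariant derivatives to those of $\wt M$. Since the metrics are analytic, it is the differential of a local isometry $\Psi$, see~\cite[Ch.~VI, Thm.~7.2]{KN}. Give $\Psi\circ\phi$ the normal $c\,\df\Psi(N)$. Its shape operator is $cS=\wt S$, and its adapted frame at the chosen point is $\wt u$. The adapted frames of $\Psi\circ\phi$ and $\wt\phi$ solve the same equation~\eqref{eqn:du} along horizontal curves, with the same initial value. Hence $\wt\phi=\Psi\circ\phi$ near that point.

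\smallskip
We have shown that the pair is standard on a dense open set. If both immersions are analytic, then the identity $\wt S^\circ=RS^\circ$ and the conclusion of Lemma~\ref{lem:propagation} extend to the connected surface $\Sigma$, so the three cases apply at every point. In the spacelike case both surfaces are analytic by elliptic regularity, and so is any isometry between them. This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{remark}\label{rmk:parameters}
Suppose that $\wt H$ and the metric of $\wt M$ depend analytically on a parameter $\lambda$ in an open subset of $\R^\ell$. We can adjoin $\lambda$ to each map $z$ above as a component with zero derivative, and fix it together with $R$ before Lemma~\ref{lem:algebra}. Then items (a) and (b) hold for all $\lambda$ at once, with a single class of exceptional surfaces and with $18+\ell$ in place of $18$.
\end{remark}

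\section{Correspondences and rigidity}\label{sec:applications}

We can now decide when a correspondence exists. Condition (a) below asks for no bijectivity, no continuity, and no compatibility between the two surfaces other than their metrics.

\begin{corollary}\label{coro:classification}
Given $M$, $\wt M$, $H$, $\wt H$ and $\delta$, the following are equivalent.
\begin{enumerate}[label=\emph{(\alph*)}]
\item There is a non-empty open subset of $M$ in which every $H$-surface of type $\delta$ has an open piece isometric to an $\wt H$-surface of $\wt M$.
\item The manifolds $M$ and $\wt M$ have the same signature, and one of these holds:
\begin{enumerate}[label=\emph{(\roman*)}]
\item $\wt H=\pm H$, and $M$ and $\wt M$ have isometric non-empty open subsets;
\item they have constant curvatures with $\kappa+\epsilon H^2=\wt\kappa+\epsilon\wt H^2$;
\item they are locally isometric to members of the same family $\E$, $\mathbb L$, $\widehat{\mathbb L}$ or $\mathbb N$ with the same $\alpha$, we have $H^2+\delta\tau^2=\wt H^2+\delta\wt\tau^2$, and the pairs $(H,\tau)$ and $(\wt H,\wt\tau)$ are both zero or both non-zero.
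\end{enumerate}
\end{enumerate}
Here we assume that $M$ is Lorentzian if $\delta=-1$.
\end{corollary}

\begin{proof}
The conditions on $(H,\tau)$ and $(\wt H,\wt\tau)$ in (iii) say that~\eqref{eqn:rotation} holds for some rotation, possibly after changing the sign of $\wt\tau$ by reversing the orientation. This is clear if $\delta=1$. If $\delta=-1$, it follows by comparing eigenvalues on $e_\pm$, which are $H\mp\tau$ up to order for $H\,\id-\tau J$, and any two reciprocal real numbers for $R$. Thus (b) implies (a) by Section~\ref{sec:sister}. Conversely, the open set in (a) contains a non-exceptional surface by Theorem~\ref{thm:main}(c). It has an open piece that belongs to a standard pair, which gives (b).
\end{proof}

In homogeneous spaces, we need not fix the target or its mean curvature in advance.

\begin{corollary}\label{coro:homogeneous}
Let $M$ be a simply connected homogeneous Riemannian $3$-manifold and $H\in\R$. Outside a family that depends on finitely many parameters, every $H$-surface $\phi$ in $M$ has the following property. If $\wt\phi$ is a \textsc{cmc} surface with the same metric in any simply connected homogeneous Riemannian $3$-manifold $\wt M$, then the pair $(\phi,\wt\phi)$ is standard at every point. If the isometry group of $M$ has dimension $3$, then $\wt\phi=\Psi\circ\phi$ for an isometry $\Psi:M\to\wt M$.
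\end{corollary}

\begin{proof}
The space $\wt M$ is a product $\mathbb S^2(\kappa)\times\R$, a unimodular metric Lie group, or a semidirect product $\R^2\rtimes\R$ with its standard metric, see~\cite{Milnor,MP}. Each of these three families has local coordinates in which the metric depends analytically on finitely many parameters; for the unimodular groups, see~\cite[\S2.2]{CMS}. By homogeneity, any small piece of $\wt\phi$ can be moved into such a chart. The first assertion follows from Remark~\ref{rmk:parameters}, with $\wt H$ as one more parameter.

If the isometry group of $M$ has dimension $3$, then $M$ is neither a space form nor an $\E(\kappa,\tau)$-space, so the pair is locally congruent. A local isometry between complete simply connected analytic Riemannian manifolds extends to a global one~\cite[Ch.~VI, \S6]{KN}, and $\wt\phi=\Psi\circ\phi$ on all of $\Sigma$ by analyticity.
\end{proof}

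The next result proves the conjecture in the introduction of~\cite{CMS}, without the hypotheses made there on the shape operators and the Gauss maps.

\begin{corollary}\label{coro:conjecture}
Consider an isometric correspondence between \textsc{cmc} surfaces, spacelike or timelike, in two Lorentzian unimodular metric Lie groups of diagonalizable type. Each non-exceptional surface and its partner are, locally on a dense open set, congruent, cousins in space forms, or related up to congruence by one of the four correspondences in $\mathbb L(\kappa,\tau)$ and $\widehat{\mathbb L}(\kappa,\tau)$ of~\cite[Cor.~4.5]{CMS}.
\end{corollary}

\begin{proof}
These groups have diagonalizable Ricci operator, see~\cite[\S2.1]{CMS}, so they are not locally isometric to any $\mathbb N(\alpha,\tau)$. We conclude by Theorem~\ref{thm:main}.
\end{proof}

Diagonalizability cannot be dropped, since Theorem~\ref{thm:sister} provides correspondences between the unimodular groups of Example~\ref{ex:null}. We finish by showing that the exceptions in Theorem~\ref{thm:main} cannot be dropped either.

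\begin{example}[Exceptional surfaces]
In $\mathrm{Sol}_3$ with the metric $e^{2z}\df x^2+e^{-2z}\df y^2+\df z^2$, the plane $x=0$ is totally geodesic with curvature $-1$. It is therefore isometric to a totally geodesic plane of $\mathbb H^3$, and this pair is nowhere standard. The non-associate isometric minimal surfaces of $\mathbb H^2\times\R$ in~\cite{SaEarp,Daniel15} give further non-standard pairs.

For timelike surfaces, the exceptions may depend on an arbitrary function, so item (b) of Theorem~\ref{thm:main} does not extend to them. In Minkowski space with the metric $\df x^2+2\,\df y\,\df z$, every graph $x=f(y)$ is flat and has zero mean curvature. It is thus locally isometric to a timelike plane, but the pair is not standard where $f''\neq0$.
\end{example}

\begin{thebibliography}{99}

\bibitem{CM} G. Calvaruso, R. A. Marinosci. Homogeneous geodesics of non-unimodular Lorentzian Lie groups and naturally reductive Lorentzian spaces in dimension three. arXiv:0801.1246.

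\bibitem{CMS} I. Castro, J. M. Manzano, J. S. Santiago. Isometric immersions into three-dimensional unimodular metric Lie groups. arXiv:2507.16728.

\bibitem{CMT} J. Castro-Infantes, J. M. Manzano, F. Torralbo. Conjugate Plateau constructions in product spaces. arXiv:2203.13162.

\bibitem{Daniel07} B. Daniel. Isometric immersions into 3-dimensional homogeneous manifolds. \emph{Comment. Math. Helv.} 82 (2007), 87--131.

\bibitem{Daniel15} B. Daniel. Minimal isometric immersions into $\mathbb S^2\times\R$ and $\mathbb H^2\times\R$. \emph{Indiana Univ. Math. J.} 64 (2015), 1425--1445.

\bibitem{DDV} B. Daniel, I. Domingos, F. Vit\'orio. Constant mean curvature isometric immersions into $\mathbb S^2\times\R$ and $\mathbb H^2\times\R$ and related results. arXiv:1911.12630.

\bibitem{EG} I. Ernst, A. S. Galaev. On Lorentzian connections with parallel skew torsion. \emph{Doc. Math.} 27 (2022).

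\bibitem{ET} J.-H. Eschenburg, R. Tribuzy. Associated families of pluriharmonic maps and isotropy. \emph{Manuscripta Math.} 95 (1998), 295--310.

\bibitem{GMM} J. A. G\'alvez, A. Mart\'inez, P. Mira. The Bonnet problem for surfaces in homogeneous 3-manifolds. \emph{Comm. Anal. Geom.} 16 (2008), 907--935.

\bibitem{KN} S. Kobayashi, K. Nomizu. \emph{Foundations of differential geometry, Vol.~I}. Interscience, 1963.

\bibitem{LO} M.-A. Lawn, M. Ortega. Associated families of surfaces in warped products and homogeneous spaces. arXiv:1504.00589.

\bibitem{Lawson} H. B. Lawson. Complete minimal surfaces in $S^3$. \emph{Ann. of Math.} 92 (1970), 335--374.

\bibitem{LP} S. Lodovici, P. Piccione. Associated family of $G$-structure preserving minimal immersions in semi-Riemannian manifolds. \emph{Results Math.} (2011).

\bibitem{MP} W. H. Meeks, J. P\'erez. Constant mean curvature surfaces in metric Lie groups. \emph{Contemp. Math.} 570 (2012), 25--110.

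\bibitem{Milnor} J. Milnor. Curvatures of left invariant metrics on Lie groups. \emph{Adv. Math.} 21 (1976), 293--329.

\bibitem{Palmer} B. Palmer. Spacelike constant mean curvature surfaces in pseudo-Riemannian space forms. \emph{Ann. Global Anal. Geom.} 8 (1990), 217--226.

\bibitem{SaEarp} R. Sa Earp. Parabolic and hyperbolic screw motion surfaces in $\mathbb H^2\times\R$. \emph{J. Aust. Math. Soc.} 85 (2008), 113--143.

\bibitem{Sharpe} R. W. Sharpe. \emph{Differential geometry: Cartan's generalization of Klein's Erlangen program}. Springer, 1997.

\bibitem{TV} F. Tricerri, L. Vanhecke. \emph{Homogeneous structures on Riemannian manifolds}. Cambridge University Press, 1983.

\end{thebibliography}

\end{document}
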